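\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Is One Resolvent Identity Enough? A Short Proof of the Limit Theorem for Nonidentified Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize In high-dimensional instrumental variable regression without completeness, linear functionals of the Tikhonov estimator have a weighted chi-square limit along the null space of the operator and a Gaussian limit along its orthogonal complement. We give a short proof of this theorem of Babii and Florens. The estimator and its residual jointly solve a linear system whose operator is the identity plus a skew-adjoint operator. One resolvent identity for this system accounts for the estimation of the operator in both limits, and no theory of U-statistics is needed. The same identity gives the Hilbert space risk bound. The original statement requires two corrections, and we show by examples that it is false without them.}
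\end{abstract}

\noindent{\footnotesize\textbf{Keywords}: Tikhonov regularization, high-dimensional regressions, nonidentified models, augmented system, weighted chi-square limit.}

\section{Introduction}
Instrumental variable (IV) models with an infinite-dimensional parameter $\varphi$ typically reduce to an equation
\begin{equation*}
	K\varphi=r,
\end{equation*}
in which the linear operator $K$ and the element $r$ both have to be estimated. Completeness is the requirement that $K$ be injective. Without it, the equation determines only the component $\varphi_1$ of $\varphi$ that is orthogonal to the null space of $K$.

\citet{BF} show that the Tikhonov estimator $\hat\varphi$ then converges to $\varphi_1$. Their main distributional result, Theorem 4.1, concerns $\langle\hat\varphi-\varphi_1,\mu\rangle$ in the high-dimensional IV regression. After normalization, the limit is a weighted sum of chi-square variables if $\mu$ lies in the null space of $K$, and it is Gaussian if $\mu$ is orthogonal to that space.\footnote{Throughout, statements and numbering refer to the current arXiv text of their paper.}

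Their argument perturbs the operator $(\alpha I+K^*K)^{-1}$, where $\alpha$ is the regularization parameter. Since $K^*K$ is quadratic in $K$, each perturbation produces two terms that need different bounds. The proof uses a five-term expansion for each of the two limits, and several terms are expanded again. The chi-square limit also calls for a law of large numbers, a limit theorem for degenerate U-statistics, and a moment inequality for such statistics.

We keep the residual $\hat r-\hat K\hat\varphi$ as a second unknown. The first-order conditions then become linear in the operator, and the inverse of the resulting system is a contraction. Replacing $\hat K$ by $K$ therefore changes the solution by a relative error of at most $\|\hat K-K\|/\sqrt\alpha$. Both limits can be read from the solution of the system with $K$, one from each coordinate.

\paragraph{Contribution and related literature.} The paper makes three points. First, it shortens the proof of the limit theorem; we know of no earlier proof other than that of \citet{BF}. The two-unknown formulation is the augmented system of numerical least squares. See \citet{Bjorck} and, for the regularized version with the scaling used here, \citet{Saunders} and \citet{Zhdanov}. \citet{RR} use related primal-dual systems to compute ridge estimates. Our contribution is to apply this system to the sampling error in $K$. It also yields at once the Hilbert space risk bound of \citet{BF}, which refines \citet{FJV}.

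Second, we obtain the chi-square limit as the inner product of two Gaussian elements, and this requires fewer moment conditions. Viewing a quadratic statistic as a functional of an asymptotically Gaussian process is a classical idea; see \citet{AD}. It takes the place of the theorem of \citet{Gregory} used in the original proof. Nonstandard limits for unidentified coefficients in finite-dimensional IV models were studied by \citet{Phillips}.

Third, we determine exactly when the Gaussian limit holds. For earlier work on asymptotic normality in linear inverse problems, see \citet{CFR} and \citet{FV}. Recent work on functionals of nonunique solutions, such as \citet{Shen} and \citet{GR}, addresses debiased estimation and its local validity. We show that, for the Tikhonov estimator under the tuning conditions of \citet{BF}, Lindeberg's condition is necessary and sufficient. We verify it under the hypotheses that their proof uses, and alternatively under a fourth moment condition. As printed, their theorem leaves two of those hypotheses implicit and has a misprint in a centering constant. Section~\ref{sec:functionals} spells out both corrections.

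Section~\ref{sec:id} fixes the setting, Section~\ref{sec:bounds} gives the deterministic bounds, Section~\ref{sec:functionals} states the limit theorem, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:proofs} contains the proofs. The counterexamples are in Appendix~\ref{app:examples} and play no role in the proof of the theorem.

\section{Identification}\label{sec:id}
Let $K:\mathcal E\to\mathcal H$ be a bounded operator between real separable Hilbert spaces, with adjoint $K^*$. Null spaces and ranges are denoted by $\mathcal N$ and $\mathcal R$. For $\phi\in\mathcal E$, write $\phi=\phi_0+\phi_1$ with $\phi_0\in\mathcal N(K)$ and $\phi_1\perp\mathcal N(K)$. Thus $\varphi_1$ is the identified part of $\varphi$. Let $P_0$ be the orthogonal projection of $\mathcal H$ onto $\mathcal N(K^*)$.

For $\alpha>0$, put
\begin{equation*}
	R=(\alpha I+K^*K)^{-1},\qquad \tilde R=(\alpha I+KK^*)^{-1},
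\end{equation*}
so that $KR=\tilde RK$. We measure the regularity of $\phi\in\mathcal E$ by the number $b(\phi)\geq0$ with
\begin{equation}\label{eq:b}
	b(\phi)^2=\langle\alpha R\phi,\phi\rangle=\|\alpha R\phi\|^2+\alpha\|KR\phi\|^2.
\end{equation}

We need two consequences of the spectral theorem. Since $\alpha/(\alpha+\lambda)$ lies in $(0,1]$ and tends to $\one\{\lambda=0\}$ as $\alpha\to0$,
\begin{equation}\label{eq:strong}
	\|\alpha\tilde R-P_0\|\leq1\qquad\text{and}\qquad \alpha\tilde Rg\to P_0g\quad\text{for every }g\in\mathcal H.
\end{equation}
Since $\alpha^{1-s}\lambda^s\leq\alpha+\lambda$ for $s\in[0,1]$, we have, for every $t>0$,
\begin{equation}\label{eq:spectral}
	\|\alpha R(K^*K)^t\|\lesssim\alpha^{t\wedge1}\qquad\text{and hence}\qquad b\big((K^*K)^t\psi\big)\lesssim\alpha^{t\wedge\frac12}\|\psi\|.
\end{equation}
Here $\wedge$ is the minimum, and the constants depend only on $t$ and an upper bound for $\|K\|$.

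\section{Nonasymptotic Bounds}\label{sec:bounds}
Given estimates $\hat r$ and $\hat K$, with $\hat K$ bounded, the Tikhonov estimator is
\begin{equation*}
	\hat\varphi=(\alpha I+\hat K^*\hat K)^{-1}\hat K^*\hat r,\qquad\alpha=\alpha_n>0.
\end{equation*}
Let $\hat u=\hat r-\hat K\hat\varphi$ and $\hat\xi=\hat r-\hat K\varphi_1$ be the residuals at $\hat\varphi$ and at $\varphi_1$. The definition of $\hat\varphi$ says that
\begin{equation}\label{eq:foc}
	\alpha\hat\varphi=\hat K^*\hat u.
\end{equation}

\subsection{The Augmented System}
The next lemma is deterministic and holds for every $\alpha>0$.

\begin{lemma}\label{lem:main}
	Put $\kappa=\|\hat K-K\|/\sqrt\alpha$ and $\tau=\|\hat\xi\|+\sqrt\alpha\,b(\varphi_1)$. Then, for every $\mu\in\mathcal E$,
	\begin{align}
		\|\hat u-\alpha\tilde R\hat\xi\|&\leq\sqrt\alpha\,b(\varphi_1)+\kappa\tau,\label{eq:residual}\\
		\big|\langle\hat\varphi-\varphi_1,\mu\rangle-\langle\hat\xi,KR\mu\rangle\big|&\leq|\langle\alpha R\varphi_1,\mu\rangle|+\alpha^{-1/2}\kappa(1+\kappa)\tau\,b(\mu),\label{eq:functional}\\
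		\|\hat\varphi-\varphi_1\|&\leq\alpha^{-1/2}\|\hat\xi\|+\|\alpha R\varphi_1\|+\kappa\,b(\varphi_1).\label{eq:norm}
	\end{align}
\end{lemma}

Inequality \eqref{eq:residual} leads to the chi-square limit, \eqref{eq:functional} to the Gaussian limit, and \eqref{eq:norm} to the risk bound.

\subsection{Hilbert Space Risk}
We use the source condition of \citet{BF}.

\begin{assumption}\label{as:source}
	For some $\beta,C>0$, the pair $(\varphi,K)$ lies in the class $\mathcal F$ on which $\varphi_1=(K^*K)^{\beta/2}\psi$ and $\max\{\|\psi\|^2,\|\varphi_0\|,\|K\|\}\leq C$.
\end{assumption}

By \eqref{eq:spectral}, this gives
\begin{equation}\label{eq:bias}
	\|\alpha R\varphi_1\|^2\lesssim\alpha^{\beta\wedge2}\qquad\text{and}\qquad b(\varphi_1)^2\lesssim\alpha^{\beta\wedge1}.
\end{equation}
Squaring \eqref{eq:norm} and taking expectations proves their Theorem 3.1:

\begin{theorem}\label{thm:risk}
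	Let Assumption~\ref{as:source} hold with $\beta\leq2$. If $\E\|\hat\xi\|^2\lesssim\delta_n$ and $\E\|\hat K-K\|^2\lesssim\rho_{1n}$ uniformly over $\mathcal F$, then
	\begin{equation*}
		\sup_{(\varphi,K)\in\mathcal F}\E\|\hat\varphi-\varphi_1\|^2\lesssim\frac{\delta_n+\rho_{1n}\alpha_n^{\beta\wedge1}}{\alpha_n}+\alpha_n^\beta.
	\end{equation*}
\end{theorem}

\section{Continuous Linear Functionals}\label{sec:functionals}
We now turn to the regression
\begin{equation*}
	Y=\langle Z,\varphi\rangle+U,\qquad\E[UW]=0,
\end{equation*}
with $X=(Y,Z,W)\in\R\times\mathcal E\times\mathcal H$. Here $K\phi=\E[\langle Z,\phi\rangle W]$ and $r=\E[YW]$, and $\hat K$ and $\hat r$ are the corresponding sample means. Put
\begin{equation*}
	\varepsilon=Y-\langle Z,\varphi_1\rangle=U+\langle Z,\varphi_0\rangle,\qquad W^0=P_0W,\qquad W^1=W-W^0.
\end{equation*}
Then $\hat\xi=n^{-1}\sum_{i=1}^n\varepsilon_iW_i$.

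Fix $\mu=\mu_0+\mu_1\in\mathcal E$ and define
\begin{equation*}
	v_n=KR\mu_1,\qquad\zeta_n=\varepsilon\langle W,v_n\rangle,\qquad s_n^2=\E\zeta_n^2,\qquad\pi_n=\sqrt n/s_n.
\end{equation*}
With $\Sigma=\E[\varepsilon^2W\otimes W]$, we have $s_n=\|\Sigma^{1/2}v_n\|$, so $\pi_n$ is the normalization of \citet{BF}. The next two assumptions are a subset of their hypotheses.

\begin{assumption}\label{as:data}
	The observations $X_1,\dots,X_n$ are i.i.d.\ copies of $X$, and $\E[U^2\|W\|^2]$ and $\E[\|Z\|^2\|W\|^2]$ are finite.
\end{assumption}

\begin{assumption}\label{as:tuning}
	(i) $\alpha_n\to0$, $n\alpha_n\to\infty$, and $n\alpha_n^{1+\beta\wedge1}\to0$. (ii) $\mu_1\in\mathcal R((K^*K)^\gamma)$ for some $\gamma>0$, $\pi_n$ is finite, and
	\begin{equation*}
		\pi_n\alpha_n^{(\gamma+\beta/2)\wedge1}\to0,\qquad\frac{\pi_n\alpha_n^{\gamma\wedge\frac12}}{n\alpha_n}\to0.
	\end{equation*}
\end{assumption}

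The last assumption serves only to verify Lindeberg's condition.

\begin{assumption}\label{as:lind}
	One of the following holds:
	\begin{enumerate}
		\item[(a)] $W^1=(KK^*)^{\tilde\gamma}\omega$ for some $\tilde\gamma>0$ with $\tilde\gamma+\gamma\geq1/2$, where $\E[\varepsilon^2\|\omega\|^2]<\infty$, and $\pi_n=O(\sqrt n)$;
		\item[(b)] $\E\|\varepsilon W\|^4<\infty$.
	\end{enumerate}
\end{assumption}

For an independent copy $X'$ of $X$, let
\begin{equation*}
	h(X,X')=\tfrac12\langle W^0,W^{0\prime}\rangle\big\{\varepsilon'\langle Z,\mu_0\rangle+\varepsilon\langle Z',\mu_0\rangle\big\}.
\end{equation*}
Let $(\lambda_j)$ be the eigenvalues, with multiplicity, of the operator $T$ on $L_2(X)$ given by $(T\phi)(x)=\E[\phi(X)h(X,x)]$. Let $(\chi_j^2)$ be independent chi-square variables with one degree of freedom.

\begin{theorem}\label{thm:main}
	Let Assumptions~\ref{as:source}, \ref{as:data}, and \ref{as:tuning}(i) hold.
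	\begin{enumerate}
		\item The sequence $(\lambda_j)$ is absolutely summable, and
		\begin{equation*}
			n\alpha_n\langle\hat\varphi-\varphi_1,\mu_0\rangle\xrightarrow{d}\E\big[\|W^0\|^2\varepsilon\langle Z,\mu_0\rangle\big]+\sum_j\lambda_j(\chi_j^2-1)=\sum_j\lambda_j\chi_j^2.
		\end{equation*}
		\item Let Assumption~\ref{as:tuning}(ii) also hold. Then
		\begin{equation*}
			\pi_n\langle\hat\varphi-\varphi,\mu_1\rangle\xrightarrow{d}N(0,1)
		\end{equation*}
		under Assumption~\ref{as:lind}. More precisely, this convergence holds if and only if
		\begin{equation}\label{eq:lind}
			s_n^{-2}\,\E\big[\zeta_n^2\one\{|\zeta_n|>\eta s_n\sqrt n\}\big]\to0\qquad\text{for every }\eta>0.
		\end{equation}
	\end{enumerate}
\end{theorem}

Adding the two components and using Slutsky's lemma gives the limit for $\mu$ itself.

\begin{corollary}\label{cor:sum}
	Let Assumptions~\ref{as:source} and \ref{as:data}--\ref{as:lind} hold.
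	\begin{enumerate}
		\item If $\pi_n=o(n\alpha_n)$, then $\pi_n\langle\hat\varphi-\varphi_1,\mu\rangle\xrightarrow{d}N(0,1)$.
		\item If $n\alpha_n=o(\pi_n)$, then $n\alpha_n\langle\hat\varphi-\varphi_1,\mu\rangle\xrightarrow{d}\sum_j\lambda_j\chi_j^2$.
	\end{enumerate}
\end{corollary}

Under Assumption~\ref{as:lind}(a), the proof shows that $s_n$ is bounded, so $n\alpha_n/\pi_n=s_n\sqrt n\,\alpha_n\to0$. In that case only the second regime occurs. In particular, the boundary case $\pi_n=n\alpha_n$ listed by \citet{BF} does not arise.

Theorem~\ref{thm:main} omits several hypotheses of their Theorem 4.1. It also corrects the printed statement in two places.

\emph{The centering constant.} The printed constant has $\|W\|^2$ in place of $\|W^0\|^2$. This is a misprint: their own computation of the diagonal term gives $\|W^0\|^2$.

\emph{The condition on the instrument.} The printed condition is $W\in\mathcal R((K^*K)^{\tilde\gamma})$ with $\tilde\gamma+\gamma\geq1/2$. Since $K^*K$ acts on $\mathcal E$ while $W$ lies in $\mathcal H$, and since they assume $W^0\neq0$, we read it as $W^1=(KK^*)^{\tilde\gamma}\omega$. To check Lindeberg's condition, their proof bounds $|\zeta_n|$ by a constant multiple of $|\varepsilon|$, which treats $\omega$ as bounded. It also takes $\pi_n$ to grow no faster than $\sqrt n$. They assume that $U$ and $Z$ have more than two moments, so these two implicit hypotheses imply Assumption~\ref{as:lind}(a).

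Theorem~\ref{thm:main} thus covers everything that their argument establishes. By \eqref{eq:lind}, it also covers every other case of their hypotheses in which the Gaussian conclusion is true. The corrections cannot be avoided:

\begin{proposition}\label{prop:examples}
	There are two models that satisfy all printed hypotheses of Theorem 4.1 of \citet{BF}, as well as $W^1=(KK^*)^{\tilde\gamma}\omega$, and in which
	\begin{equation*}
		\E\big[\|W\|^2\varepsilon\langle Z,\mu_0\rangle\big]\neq\E\big[\|W^0\|^2\varepsilon\langle Z,\mu_0\rangle\big]\qquad\text{and}\qquad\pi_n\langle\hat\varphi-\varphi,\mu_1\rangle\xrightarrow{p}0.
	\end{equation*}
	In the first model, $\pi_n=O(\sqrt n)$. In the second, $\omega$ is bounded.
\end{proposition}

\section{Conclusions}\label{sec:concl}
The two limits come from the two coordinates of one linear system. Along $\mathcal N(K)^\perp$, the estimation error is asymptotically a sample mean. Along $\mathcal N(K)$, the first-order condition makes it an inner product with the residual, and hence asymptotically an inner product of two sample means. The argument relies on the form of the Tikhonov estimator. We have not treated the other regularization schemes or the uniform bounds of \citet{BF}.

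\begin{thebibliography}{99}
\bibitem[Anderson and Darling(1952)]{AD} Anderson, T.~W., and D.~A. Darling (1952). Asymptotic theory of certain ``goodness of fit'' criteria based on stochastic processes. \emph{Annals of Mathematical Statistics} 23, 193--212.

\bibitem[Babii and Florens(2017)]{BF} Babii, A., and J.-P. Florens (2017). Is completeness necessary? Estimation in nonidentified linear models. arXiv:1709.03473, as subsequently revised.

\bibitem[Billingsley(1995)]{Billingsley} Billingsley, P. (1995). \emph{Probability and Measure}, 3rd ed. Wiley.

\bibitem[Bj\"orck(1967)]{Bjorck} Bj\"orck, \AA. (1967). Iterative refinement of linear least squares solutions I. \emph{BIT} 7, 257--278.

\bibitem[Bosq(2000)]{Bosq} Bosq, D. (2000). \emph{Linear Processes in Function Spaces}. Springer.

\bibitem[Carrasco et~al.(2014)]{CFR} Carrasco, M., J.-P. Florens, and E. Renault (2014). Asymptotic normal inference in linear inverse problems. In \emph{The Oxford Handbook of Applied Nonparametric and Semiparametric Econometrics and Statistics}, 65--96.

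\bibitem[Florens et~al.(2011)]{FJV} Florens, J.-P., J. Johannes, and S. Van Bellegem (2011). Identification and estimation by penalization in nonparametric instrumental regression. \emph{Econometric Theory} 27, 472--496.

\bibitem[Florens and Van Bellegem(2015)]{FV} Florens, J.-P., and S. Van Bellegem (2015). Instrumental variable estimation in functional linear models. \emph{Journal of Econometrics} 186, 465--476.

\bibitem[Graham and Rotnitzky(2026)]{GR} Graham, E., and A. Rotnitzky (2026). On local inference for functionals of ill-posed inverse problems. arXiv:2610.19350.

\bibitem[Gregory(1977)]{Gregory} Gregory, G.~G. (1977). Large sample theory for U-statistics and tests of fit. \emph{Annals of Statistics} 5, 110--123.

\bibitem[Phillips(1989)]{Phillips} Phillips, P.~C.~B. (1989). Partially identified econometric models. \emph{Econometric Theory} 5, 181--240.

\bibitem[Ribeiro and Richt\'arik(2018)]{RR} Ribeiro, A.~A., and P. Richt\'arik (2018). The complexity of primal-dual fixed point methods for ridge regression. arXiv:1801.06354.

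\bibitem[Saunders(1995)]{Saunders} Saunders, M.~A. (1995). Solution of sparse rectangular systems using LSQR and CRAIG. \emph{BIT} 35, 588--604.

\bibitem[Shen et~al.(2026)]{Shen} Shen, Z., N. Kallus, D. Meunier, H. Zenati, A. Gretton, and A. Bibaut (2026). Nonparametric instrumental variable analysis without structural equations: Debiased inference on functionals of inverse problems with no solutions. arXiv:2604.24660.

\bibitem[Zhdanov(2012)]{Zhdanov} Zhdanov, A.~I. (2012). The method of augmented regularized normal equations. \emph{Computational Mathematics and Mathematical Physics} 52, 194--197.
\end{thebibliography}

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\theequation}{A.\arabic{equation}}
\begin{center}{\LARGE\textbf{APPENDIX}}\end{center}

\section{Proofs of Main Results}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
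On $\mathcal E\times\mathcal H$, consider
\begin{equation*}
	M=\begin{pmatrix}I&-K^*/\sqrt\alpha\\K/\sqrt\alpha&I\end{pmatrix},\qquad
	M^{-1}=\begin{pmatrix}\alpha R&\sqrt\alpha\,RK^*\\-\sqrt\alpha\,KR&\alpha\tilde R\end{pmatrix}.
\end{equation*}
The inverse is checked by multiplication. Since $\langle Mz,z\rangle=\|z\|^2$, we have $\|M^{-1}\|\leq1$. By \eqref{eq:b}, the vectors $M^{-1}(\phi,0)$ and $(M^{-1})^*(\phi,0)$ both have norm $b(\phi)$. Define $\hat M$ in the same way from $\hat K$. Then $\|\hat M^{-1}\|\leq1$ and $\|\hat M-M\|\leq\kappa$, and the resolvent identity reads
\begin{equation}\label{eq:resolvent}
	\hat M^{-1}-M^{-1}=\hat M^{-1}(M-\hat M)M^{-1}=M^{-1}(M-\hat M)\hat M^{-1}.
\end{equation}

Put
\begin{equation*}
	x=\big(\sqrt\alpha(\hat\varphi-\varphi_1),\ \hat u\big),\qquad y=\big(-\sqrt\alpha\,\varphi_1,\ \hat\xi\big).
\end{equation*}
Equation \eqref{eq:foc} and the identity $\hat K(\hat\varphi-\varphi_1)+\hat u=\hat\xi$ say that $\hat Mx=y$. We compare $x$ with
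\begin{equation*}
	x^\circ=M^{-1}y=\big(\sqrt\alpha(RK^*\hat\xi-\alpha R\varphi_1),\ \alpha\tilde R\hat\xi+\alpha KR\varphi_1\big).
\end{equation*}
Splitting $y$ into its two coordinates gives $\|x^\circ\|\leq\tau$. By the first form of \eqref{eq:resolvent},
\begin{equation*}
	\|x-x^\circ\|\leq\kappa\tau\qquad\text{and hence}\qquad\|x\|\leq(1+\kappa)\tau.
\end{equation*}
The second coordinate of $x-x^\circ$ yields \eqref{eq:residual}, because $\|\alpha KR\varphi_1\|\leq\sqrt\alpha\,b(\varphi_1)$ by \eqref{eq:b}.

By the second form of \eqref{eq:resolvent},
\begin{equation*}
	|\langle x-x^\circ,(\mu,0)\rangle|=\big|\big\langle(M-\hat M)x,(M^{-1})^*(\mu,0)\big\rangle\big|\leq\kappa(1+\kappa)\tau\,b(\mu).
\end{equation*}
Dividing by $\sqrt\alpha$ yields \eqref{eq:functional}.

Finally, write $x/\sqrt\alpha=\hat M^{-1}(0,\hat\xi)/\sqrt\alpha-\hat M^{-1}(\varphi_1,0)$. The first vector has norm at most $\|\hat\xi\|/\sqrt\alpha$. By \eqref{eq:resolvent}, the second is within $\kappa\,b(\varphi_1)$ of $M^{-1}(\varphi_1,0)$, whose first coordinate is $\alpha R\varphi_1$. This yields \eqref{eq:norm}.
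\end{proof}

The proof of the theorem uses two textbook central limit theorems.
\begin{itemize}
	\item If $V_1,V_2,\dots$ are i.i.d.\ centered elements of a separable Hilbert space with $\E\|V_1\|^2<\infty$, then $n^{-1/2}\sum_{i\leq n}V_i$ converges in distribution to a centered Gaussian element with the covariance of $V_1$ \citep[Theorem 2.7]{Bosq}.
	\item If, for each $n$, the variables $\zeta_{n1},\dots,\zeta_{nn}$ are i.i.d.\ copies of a centered variable $\zeta_n$ with variance $s_n^2\in(0,\infty)$, then $(s_n\sqrt n)^{-1}\sum_{i\leq n}\zeta_{ni}\xrightarrow{d}N(0,1)$ if and only if \eqref{eq:lind} holds. This is the Lindeberg--Feller theorem \citep[Sections 27--28]{Billingsley}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\E[\varepsilon W]=\E[UW]+K\varphi_0=0$, and $\E\|\varepsilon W\|^2<\infty$ by Assumption~\ref{as:data}. Hence $\E\|\hat\xi\|^2=\E\|\varepsilon W\|^2/n$. Bounding the operator norm by the Hilbert--Schmidt norm gives $\E\|\hat K-K\|^2\leq\E[\|Z\|^2\|W\|^2]/n$. With \eqref{eq:bias} and Assumption~\ref{as:tuning}(i), it follows that
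\begin{equation}\label{eq:orders}
	\kappa=O_P\big((n\alpha)^{-1/2}\big)=o_P(1),\qquad\sqrt\alpha\,b(\varphi_1)=o(n^{-1/2}),\qquad\tau=O_P(n^{-1/2}).
\end{equation}

\emph{Part 1.} By \eqref{eq:residual} and \eqref{eq:orders}, $\sqrt n\|\hat u-\alpha\tilde R\hat\xi\|=o_P(1)$. By \eqref{eq:strong} and dominated convergence,
\begin{equation*}
	n\E\|(\alpha\tilde R-P_0)\hat\xi\|^2=\E\|(\alpha\tilde R-P_0)\varepsilon W\|^2\to0.
\end{equation*}
Thus $\sqrt n\,\hat u=\sqrt nP_0\hat\xi+o_P(1)$. Also, $\langle\varphi_1,\mu_0\rangle=0$ and $\sqrt n\hat K\mu_0=\sqrt n(\hat K-K)\mu_0=O_P(1)$. Therefore \eqref{eq:foc} gives
\begin{equation*}
	n\alpha\langle\hat\varphi-\varphi_1,\mu_0\rangle=\langle\sqrt n\,\hat u,\sqrt n\hat K\mu_0\rangle=\langle\sqrt nP_0\hat\xi,\sqrt nP_0\hat K\mu_0\rangle+o_P(1).
\end{equation*}
The last inner product equals $Q(G_n,G_n)$, where $G_n=n^{-1/2}\sum_{i\leq n}V_i$ and
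\begin{equation*}
	V=\big(\varepsilon W^0,\ \langle Z,\mu_0\rangle W^0\big),\qquad Q\big((f,g),(f',g')\big)=\tfrac12\big(\langle f,g'\rangle+\langle g,f'\rangle\big).
\end{equation*}
The element $V\in\mathcal H^2$ is centered and square integrable, and $Q$ is a bounded symmetric bilinear form. By the central limit theorem and continuous mapping, the limit is $Q(G,G)$, where $G$ is centered Gaussian with the covariance of $V$.

It remains to identify this law. Since $h(X,X')=Q(V,V')$, the operator $T$ is self-adjoint and Hilbert--Schmidt. Take an orthonormal basis $(\phi_j)$ of $L_2(X)$ with $T\phi_j=\lambda_j\phi_j$, and put $c_j=\E[\phi_j(X)V]$. Parseval's identity gives $\sum_j\langle c_j,z\rangle^2=\E\langle V,z\rangle^2$ for all $z\in\mathcal H^2$. Hence $\sum_j\|c_j\|^2=\E\|V\|^2<\infty$, and we may take $G=\sum_jg_jc_j$ with independent standard normal $g_j$. Now
\begin{equation*}
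	Q(c_j,c_k)=\E[\phi_j(X)\phi_k(X')h(X,X')]=\lambda_j\one\{j=k\},
\end{equation*}
so $\sum_j|\lambda_j|\leq\sum_j\|c_j\|^2<\infty$ and $Q(G,G)=\sum_j\lambda_jg_j^2$. Since $G$ and $V$ have the same covariance,
\begin{equation*}
	\sum_j\lambda_j=\E Q(G,G)=\E Q(V,V)=\E\big[\|W^0\|^2\varepsilon\langle Z,\mu_0\rangle\big].
\end{equation*}

\emph{Part 2.} Write $\mu_1=(K^*K)^\gamma\nu$. By \eqref{eq:spectral}, we have $|\langle\alpha R\varphi_1,\mu_1\rangle|\lesssim\alpha^{(\gamma+\beta/2)\wedge1}$ and $b(\mu_1)\lesssim\alpha^{\gamma\wedge\frac12}$. As $\langle\varphi_0,\mu_1\rangle=0$, inequality \eqref{eq:functional} and the orders \eqref{eq:orders} give
\begin{equation*}
	\langle\hat\varphi-\varphi,\mu_1\rangle=\langle\hat\xi,v_n\rangle+O_P\Big(\alpha^{(\gamma+\beta/2)\wedge1}+\frac{\alpha^{\gamma\wedge\frac12}}{n\alpha}\Big).
\end{equation*}
Assumption~\ref{as:tuning}(ii) says precisely that this remainder is $o_P(1/\pi_n)$. With $\zeta_{ni}=\varepsilon_i\langle W_i,v_n\rangle$, we obtain
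\begin{equation}\label{eq:linear}
	\pi_n\langle\hat\varphi-\varphi,\mu_1\rangle=\frac1{s_n\sqrt n}\sum_{i=1}^n\zeta_{ni}+o_P(1).
\end{equation}
By the Lindeberg--Feller theorem, the limit is $N(0,1)$ if and only if \eqref{eq:lind} holds.

Suppose that Assumption~\ref{as:lind}(a) holds. Since $v_n\in\mathcal R(K)$ is orthogonal to $W^0$, we have $\zeta_n=\varepsilon\langle\omega,(KK^*)^{\tilde\gamma}v_n\rangle$. By \eqref{eq:spectral},
\begin{equation*}
	\|(KK^*)^{\tilde\gamma}v_n\|=\|R(K^*K)^{\tilde\gamma+\gamma+1/2}\nu\|=O(1).
\end{equation*}
So all $|\zeta_n|$ are bounded by one square integrable variable, a multiple of $|\varepsilon|\|\omega\|$. Since $1/s_n=\pi_n/\sqrt n=O(1)$, dominated convergence gives \eqref{eq:lind}.

Suppose instead that Assumption~\ref{as:lind}(b) holds. By \eqref{eq:b} and Assumption~\ref{as:tuning}(ii),
\begin{equation*}
	\frac{\|v_n\|}{s_n}\leq\frac{\pi_nb(\mu_1)}{\sqrt{n\alpha}}=o(\sqrt{n\alpha}).
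\end{equation*}
The expression in \eqref{eq:lind} is then at most $\E\|\varepsilon W\|^4\|v_n\|^4/(\eta^2ns_n^4)=o(n\alpha^2)$. This tends to zero by Assumption~\ref{as:tuning}(i).
\end{proof}

\section{Counterexamples}\label{app:examples}
The printed hypotheses of Theorem 4.1 of \citet{BF} are our Assumptions~\ref{as:source}, \ref{as:data}, and \ref{as:tuning}, together with the following: $W^0\neq0$; $W\in\mathcal R((K^*K)^{\tilde\gamma})$ for some $\tilde\gamma>0$ with $\tilde\gamma+\gamma\geq1/2$; and, for some $\delta>0$, integrability of
\begin{equation*}
	|U|^{2+\delta},\quad\|Z\|^{2+\delta},\quad|U|\|Z\|\|W\|,\quad\|Z\|^2\|W\|,\quad|U|\|Z\|\|W\|^2.
\end{equation*}
When $Z$ is bounded, the Cauchy--Schwarz inequality reduces all moment conditions to the integrability of $|U|^{2+\delta}$, $\|W\|^2$, and $\|UW\|^2$.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Let $\mathcal E=\mathcal H$ have the orthonormal basis $e_0,e_1,\dots$. Take $\varphi=0$, $\beta=2$, $\mu_0=e_0$, and $\alpha=n^{-2/3}$. Then Assumptions~\ref{as:source} and \ref{as:tuning}(i) hold, and $\varepsilon=U$.

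For $j\geq1$, put $\sigma_j=4^{-j}$ and $q_j=\sigma_j^{10}$. Partition the sample space into events $A_j$ and $B_j$, $j\geq1$, with probabilities $2^{-j-1}$ and $q_j$, and a remaining event $B_0$. Let $S$ be a symmetric random sign independent of this partition, and set
\begin{equation*}
	(U,Z,W)=\begin{cases}(0,\ 2e_j,\ Se_1+2^{-j}e_{j+1})&\text{on }A_j,\ j\geq1,\\(Su_j,\ Se_0,\ e_1+w_j)&\text{on }B_j,\ j\geq0.\end{cases}
\end{equation*}
Here $u_0=1$ and $w_0=0$. For $j\geq1$, the numbers $u_j>0$ and the vectors $w_j\in\mathrm{span}\{e_2,e_3,\dots\}$ are chosen below.

Then $\E[UW]=0$, $Ke_0=0$, and $Ke_j=\sigma_je_{j+1}$ for $j\geq1$, so that $W^0=\pm e_1$. Each value of $W$ is a finite combination of $e_1,e_2,\dots$. Hence $W\in\mathcal R((K^*K)^t)$ and $W^1\in\mathcal R((KK^*)^t)$ for all $t>0$. The two centering constants differ by $\sum_jq_ju_j\|w_j\|^2$, which is positive in both models.

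The variable $\zeta_n$ vanishes outside $\bigcup_{j\geq1}B_j$. Thus $s_n^2=\sum_{j\geq1}t_{nj}$, where $t_{nj}=q_ju_j^2\langle w_j,v_n\rangle^2$. Let $J_n=\{j\geq1:\sigma_j\geq n^{-1/5}\}$. We bound $s_n^2$ from below by a single term with $\sigma_j\asymp\sqrt\alpha=n^{-1/3}$, for which $j\asymp\log n$.

\emph{First model.} Take $\gamma=\tilde\gamma=1/4$ and
\begin{equation*}
	u_j=1,\qquad w_j=j^{-1}q_j^{-1/2}e_{j+1},\qquad\mu_1=\sum_{j\geq1}j^{-1}\sigma_j^{1/2}e_j.
\end{equation*}
The moment conditions hold because $U$ is bounded and $\E\|W\|^2<\infty$. We have $t_{nj}=j^{-4}\sigma_j^3(\alpha+\sigma_j^2)^{-2}$, so
\begin{equation*}
	s_n^2\gtrsim n^{1/3}\log^{-4}n,\qquad\pi_n\lesssim n^{1/3}\log^2n,\qquad\sum_{j\in J_n}t_{nj}\lesssim n^{1/5}.
\end{equation*}
Assumption~\ref{as:tuning}(ii) requires $\pi_n=o(n^{1/2})$, which holds.

\emph{Second model.} Take $\gamma=1/2$, $\tilde\gamma=1/20$, and
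\begin{equation*}
	u_j=\sigma_j^{1/10}q_j^{-1/2},\qquad w_j=\sigma_j^{1/10}(e_{j+1}-j^{-1}e_2),\qquad\mu_1=\sum_{j\geq1}j^{-1}\sigma_je_j.
\end{equation*}
Now $W$ is bounded and $\E|U|^{2+1/50}<\infty$, so the moment conditions hold. Since $(KK^*)^{\tilde\gamma}e_{j+1}=\sigma_j^{1/10}e_{j+1}$, we can take $\|\omega\|\leq2$. We have
\begin{equation*}
	t_{nj}=j^{-2}\sigma_j^{2/5}\Big(\frac\alpha{\alpha+\sigma_j^2}-\frac\alpha{\alpha+\sigma_1^2}\Big)^2\leq j^{-2}\alpha^2\sigma_j^{-4},
\end{equation*}
so
\begin{equation*}
	s_n^2\gtrsim n^{-2/15}\log^{-2}n,\qquad\pi_n\lesssim n^{17/30}\log n,\qquad\sum_{j\in J_n}t_{nj}\lesssim n^{-8/15}.
\end{equation*}
Assumption~\ref{as:tuning}(ii) requires $\pi_n=o(n^{2/3})$, which holds.

In both models, $\sum_{j\in J_n}t_{nj}=o(s_n^2)$. By Chebyshev's inequality, the observations in $\bigcup_{j\in J_n}B_j$ contribute $o_P(1)$ to the normalized sum in \eqref{eq:linear}; their terms are centered because of the sign $S$. The probability that some observation falls in a $B_j$ with $\sigma_j<n^{-1/5}$ is at most $n\sum_{\sigma_j<n^{-1/5}}\sigma_j^{10}=O(1/n)$. Since \eqref{eq:linear} does not use Assumption~\ref{as:lind}, we conclude that $\pi_n\langle\hat\varphi-\varphi,\mu_1\rangle\xrightarrow{p}0$.
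\end{proof}

\end{document}
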